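\documentclass[leqno]{article}
\usepackage{amssymb, amsmath, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\V}{\mathbb V}
\newcommand{\G}{\mathcal G}
\newcommand{\bG}{\bar{\mathcal G}}
\newcommand{\N}{\mathcal N}
\newcommand{\Om}{\Omega}
\newcommand{\ga}{\gamma}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\mes}{mes}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{A short proof of the Maz'ya--Shubin criteria\\ for Schr\"odinger operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Maz'ya and Shubin proved that in Molchanov's criterion for discreteness of
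spectrum the negligible sets may carry any fixed fraction $\ga<1$ of the
capacity of the test body, and they determined how $\ga$ may depend on the
size of the body. We give a short proof of their theorem in its full
generality: measure potentials, arbitrary open sets in $\R^n$, $n\ge2$, and
test bodies star-shaped with respect to a ball. Necessity follows from one
truncation and one integration by parts. Sufficiency follows by integrating
a pointwise inequality. Capacity enters only through its variational
definition. The same two estimates yield the strict positivity criterion and
the sharpness of the condition on $\ga$.
\end{abstract}

\section{Introduction}\label{S:intro}

By a theorem of K.~Friedrichs \cite{Fr} from 1934, the operator $-\Delta+V$
in $L^2(\R^n)$ has discrete spectrum when $V$ tends to $+\infty$ at infinity.
In 1953 A.~M.~Molchanov \cite{Mo} found the exact condition. For $V\ge0$ and
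$n\ge2$ it requires that, for each $d>0$,
\begin{equation}\label{E:Molchanov}
\inf_F\int_{Q_d\setminus F}V\,dx\to+\infty
\end{equation}
as the cube $Q_d$ of edge $d$ moves to infinity. Here $F$ runs over the compact
subsets of $\bar Q_d$ whose Wiener capacity is at most $\ga\capa(\bar Q_d)$,
and $\ga$ is a small constant depending on $n$. I.~M.~Gelfand asked how large
this constant can be. V.~Maz'ya and M.~Shubin \cite{MS} showed that every
$\ga\in(0,1)$ works. They also allowed $\ga$ to depend on $d$, replaced cubes
by star-shaped bodies and potentials by measures, and proved a parallel
criterion for strict positivity; see also \cite[Ch.~18]{M11}. Our purpose is
to give a simpler proof of these results.

The hard part is necessity for $\ga$ near $1$. One needs a test function that
vanishes on $F$ and is not too small in $L^2$, although $F$ may nearly fill
the body. In \cite{MS} it is a cut-off multiple of $1-P_F$, where $P_F$ is the
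equilibrium potential of $F$. Its norm is estimated by means of equilibrium
measures, a Rellich-type identity and a trace inequality, after both $F$ and
the body have been made smooth. For balls and $n\ge3$, Maz'ya and Shubin
\cite{MS2} later replaced the boundary estimates by the explicit potential of
a spherical layer lying just inside the ball. F.~Bozzola and L.~Brasco
\cite{BB1} extended that argument to $p$-capacities, with $V=0$. They observed
that an almost minimizing function can replace $P_F$, so that $F$ need not be
smoothed. Their proof computes a sharp Poincar\'e-type constant by radial
symmetry; the difficulty with other shapes is discussed in
\cite[Sect.~3]{BB2}. There are also criteria in different terms, such as the
scattering length \cite{Ta} and the torsion function \cite{BuBu}.

We keep the almost minimizer $\phi$ of \cite{BB1}, but subtract it from the
cut-off function $\chi$: the test function is $u=(\chi-\phi)_+$. Then
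$\phi+u=\max(\phi,\chi)$ is a competitor for the capacity of any compact set
$K$ on which $\chi=1$. Expanding its Dirichlet integral gives, in $L^2$ norms,
\begin{equation}\label{E:idea}
\capa(K)-\|\nabla\phi\|^2+\|\nabla u\|^2\le2\|\Delta\chi\|\,\|u\|.
\end{equation}
If $K$ has larger capacity than $F$, this bounds $\|u\|$ from below and
$\|\nabla u\|$ from above at once. It replaces all the tools listed above.
The use of a maximum of two competitors is familiar from the proof of
Choquet's inequality; we have not seen \eqref{E:idea} applied to this problem.

For sufficiency we retain Maz'ya's idea of taking $F$ to be a sublevel set of
$|u|$; see \cite[Lemma~12.1.1]{M85} and \cite[Lemma~4.2]{MS}. In \cite{MS} the
level is an average over the body, and the proof uses the Poincar\'e inequality,
an extension operator and a covering of finite multiplicity. We take the level
$|u(y)|/2$ and integrate over the point $y$, which removes all three. This
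step is related to Lieb's averaging over translations \cite{Li} and to the
usual proof of the Fefferman--Phong inequality \cite{Fe}, in which
$|u(x)-u(y)|^2$ is integrated in both variables.

The main theorem is proved in Sections \ref{S:nec} and \ref{S:suff}. The last
two sections derive the other two theorems of \cite{MS} from the same lemmas.

\section{Main results}\label{S:main}

Let $\Om\subset\R^n$ be open, $n\ge2$, and let $\V$ be a positive Radon measure
in $\Om$ which vanishes on Borel sets of zero capacity. We extend $\V$, and
functions with compact support in $\Om$, by zero. We write $\|\cdot\|$ for the
norm in $L^2(\R^n)$, and $C_n$ for positive constants depending only on $n$.
For a Lipschitz function $u$ on $\R^n$ put
\begin{equation}\label{E:form}
h(u)=\int_{\R^n}|\nabla u|^2dx+\int_{\Om}|u|^2\,\V(dx).
\end{equation}
The assumption on $\V$ makes the restriction of $h$ to $C_0^\infty(\Om)$
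closable in $L^2(\Om)$ \cite[Sect.~12.4]{M85}, and has no other role. The
closure defines the operator $H_\V=-\Delta+\V$.

Fix an open set $\G$ of diameter $1$ which is star-shaped with respect to each
point of a ball $B_\rho(0)\subset\G$. The \emph{test bodies} are the sets
$\G_d=\G_d(z)=z+d\G$, where $z\in\R^n$ and $d>0$. Thus
$B_{\rho d}(z)\subset\G_d(z)\subset B_d(z)$. We write $\G_d\to\infty$ when
$|z|\to\infty$ with $d$ fixed.

Let $\Lip_c(D)$ be the space of Lipschitz functions with compact support in an
open set $D$. As in \cite{MS}, the capacity of a compact set $F\subset\bG_d(z)$
is
\begin{equation}\label{E:cap}
\capa(F)=\inf\{\|\nabla\phi\|^2:\ \phi\in\Lip_c(D)\text{ real},\ \phi\ge1\text{ on }F\},
\end{equation}
where $D=\R^n$ if $n\ge3$ and $D=B_{2d}(z)$ if $n=2$. We call these functions
$\phi$ \emph{admissible} for $F$. By truncation one may require $0\le\phi\le1$.
Scaling gives $\capa(\bG_d)=d^{n-2}\capa(\bG)$, and this number is positive.

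\begin{definition}
For $\ga\in(0,1)$, let $\N_\ga(\G_d,\Om)$ be the family of compact sets $F$ with
\[
\bG_d\setminus\Om\subset F\subset\bG_d,\qquad \capa(F)\le\ga\capa(\bG_d).
\]
Such sets are called \emph{negligible}. With the convention
$\inf\emptyset=+\infty$, put
\[
M_\ga(\G_d)=\inf\{\V(\bG_d\setminus F):\ F\in\N_\ga(\G_d,\Om)\}.
\]
\end{definition}

The three theorems below are Theorems 2.2, 2.8 and 2.9 of \cite{MS}. The first
is the main one.

\begin{theorem}\label{T:discr}
{\rm (i) (Necessity)} If $H_\V$ has discrete spectrum, then
\begin{equation}\label{E:cond}
M_{\ga(d)}(\G_d)\to+\infty\quad\text{as}\quad\G_d\to\infty
\end{equation}
for all functions $\ga:(0,+\infty)\to(0,1)$ and all $d>0$.

{\rm (ii) (Sufficiency)} Let $d_0>0$, and let $\ga:(0,d_0)\to(0,1)$ satisfy
\begin{equation}\label{E:gamma}
\limsup_{d\downarrow0}d^{-2}\ga(d)=+\infty.
\end{equation}
If \eqref{E:cond} holds for all $d\in(0,d_0)$, then $H_\V$ has discrete
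spectrum.
\end{theorem}

\begin{remark}\label{R:weak}
Our proof of (ii) also covers the weaker hypothesis of
\cite[Remarks 2.3, 2.4]{MS}. It is enough to have $c>0$ and sequences
$d_k,R_k>0$, $\ga_k\in(0,1)$ such that $d_k^{-2}\ga_k\to+\infty$ and
\[
d_k^{-n}M_{\ga_k}(\G_{d_k})\ge c\,d_k^{-2}\ga_k
\quad\text{whenever $\bG_{d_k}$ meets $\Om\setminus B_{R_k}(0)$.}
\]
\end{remark}

The restriction \eqref{E:gamma} cannot be relaxed.

\begin{theorem}\label{T:sharp}
Let $\ga(d)=O(d^2)$ as $d\to0$, and let $\V=0$. There is an open set $\Om$ such
that the spectrum of $H_0$ is not discrete, although for all small $d$
\begin{equation}\label{E:sharp}
\liminf_{\G_d\to\infty}\capa(\bG_d\setminus\Om)>\ga(d)\capa(\bG_d).
\end{equation}
\end{theorem}

Under \eqref{E:sharp} distant bodies have no negligible subsets, so
\eqref{E:cond} holds.

Finally, $H_\V$ is called \emph{strictly positive} if $h(u)\ge\lambda\|u\|^2$
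on $C_0^\infty(\Om)$ for some $\lambda>0$.

\begin{theorem}\label{T:pos}
Let $\ga\in(0,1)$.

{\rm (i) (Necessity)} If $H_\V$ is strictly positive, then there are
$d_0,\varkappa>0$ such that all bodies $\G_d$ with $d>d_0$ satisfy
\begin{equation}\label{E:pos}
d^{-n}M_\ga(\G_d)\ge\varkappa.
\end{equation}

{\rm (ii) (Sufficiency)} If, for some $d,\varkappa>0$, the closures of the
bodies $\G_d$ satisfying \eqref{E:pos} cover $\Om$, then $H_\V$ is strictly
positive.
\end{theorem}

\section{Discreteness of spectrum: necessity}\label{S:nec}

We first recall two standard facts. The mollifications of a function
$u\in\Lip_c(\Om)$ converge to it uniformly and in $H^1$, with supports in a
fixed compact subset of $\Om$. Hence $u$ lies in the form domain of $H_\V$, and
the value of the form on $u$ is \eqref{E:form}. Next, a non-negative
self-adjoint operator has discrete spectrum exactly when its form domain is
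compactly embedded in the underlying Hilbert space
\cite[Theorem XIII.64]{RS}. For $H_\V$ this means that
\[
\mathcal L=\{u\in\Lip_c(\Om):\ h(u)+\|u\|^2\le1\}
\]
is precompact in $L^2(\Om)$.

\begin{lemma}\label{L:inner}
For every $\ga\in(0,1)$ there is a compact set $K\subset\G$ with
$\capa(K)>\ga\capa(\bG)$.
\end{lemma}

\begin{proof}
Take $K=(1-\eps)\bG$ with small $\eps>0$. By star-shapedness,
$K\subset(1-\eps)\G+\eps B_\rho(0)\subset\G$. If $n\ge3$, then
$\capa(K)=(1-\eps)^{n-2}\capa(\bG)$, and we are done.

If $n=2$, the disc $D=B_2(0)$ has to stay fixed. Choose
$\zeta\in C_0^\infty(D)$ equal to $1$ on $\bG$, and let
$T(x)=x-\eps\zeta(x)x$. For small $\eps$ this is a diffeomorphism of $D$ which
maps $\bG$ onto $K$, and $T'=I+O(\eps)$ uniformly. Composing admissible
functions for $K$ with $T$ gives $\capa(\bG)\le(1+O(\eps))\capa(K)$.
\end{proof}

\begin{lemma}\label{L:test}
For every $\ga\in(0,1)$ there is $C=C(\G,\ga)>0$ with the following property.
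For each body $\G_d$ and each $F\in\N_\ga(\G_d,\Om)$ there is a non-zero
$u\in\Lip_c(\G_d\cap\Om)$ such that
\begin{equation}\label{E:test}
h(u)\le C\bigl(d^{-2}+d^{-n}\,\V(\bG_d\setminus F)\bigr)\|u\|^2.
\end{equation}
\end{lemma}

\begin{proof}
Take $K$ from Lemma \ref{L:inner} and $\chi\in C_0^\infty(\G)$ with
$0\le\chi\le1$ and $\chi=1$ on $K$. The positive numbers
\[
\delta=\tfrac12\bigl(\capa(K)-\ga\capa(\bG)\bigr),\qquad A=2\|\Delta\chi\|
\]
depend only on $\G$ and $\ga$. For $\G_d=\G_d(z)$ put $K_d=z+dK$ and
$\chi_d(x)=\chi((x-z)/d)$. Multiplying an almost minimizer in \eqref{E:cap} by
a constant slightly greater than $1$, we get $\phi\in\Lip_c(D)$ with
\[
\phi\ge0,\qquad\phi>1\text{ on }F,\qquad
\|\nabla\phi\|^2\le\capa(F)+\delta d^{n-2}\le\capa(K_d)-\delta d^{n-2}.
\]

Let $u=(\chi_d-\phi)_+$. Then $0\le u\le1$, and $\supp u$ lies in the compact set
\[
\supp\chi_d\cap\{\phi\le1\}\subset\G_d\setminus F\subset\Om.
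\]
Almost everywhere, either $\nabla u=0$ or $\nabla\phi=\nabla\chi_d-\nabla u$.
In both cases $\nabla\phi\cdot\nabla u=\nabla\chi_d\cdot\nabla u-|\nabla u|^2$.
Since $\phi+u=\max(\phi,\chi_d)$ is admissible for $K_d$,
\[
\capa(K_d)\le\|\nabla(\phi+u)\|^2
=\|\nabla\phi\|^2-\|\nabla u\|^2+2\int\nabla\chi_d\cdot\nabla u\,dx.
\]
Integrating by parts in the last term, we obtain
\begin{equation}\label{E:key}
\delta d^{n-2}+\|\nabla u\|^2\le-2\int u\,\Delta\chi_d\,dx\le Ad^{n/2-2}\|u\|.
\end{equation}

The first term on the left shows that $d^{n/2}\le A\delta^{-1}\|u\|$. In
particular $u\ne0$. Inserting this bound in the right side of \eqref{E:key}
gives $\|\nabla u\|^2\le A^2\delta^{-1}d^{-2}\|u\|^2$. The same bound gives
\[
\int u^2\,\V(dx)\le\V(\bG_d\setminus F)
\le A^2\delta^{-2}d^{-n}\,\V(\bG_d\setminus F)\,\|u\|^2.
\]
Adding the last two estimates proves \eqref{E:test}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:discr}, part (i)]
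Suppose that \eqref{E:cond} fails for some $d$ and $\ga=\ga(d)$. Then there are
bodies $\G_d(z_k)\to\infty$ and negligible sets $F_k$ for which
$\V(\bG_d(z_k)\setminus F_k)$ stays bounded. Lemma \ref{L:test} provides
$u_k\in\Lip_c(\G_d(z_k)\cap\Om)$ with $\|u_k\|=1$ and $\sup_kh(u_k)<\infty$.
The supports of the $u_k$ move to infinity, so no subsequence converges in
$L^2(\Om)$. Hence $\mathcal L$ is not precompact.
\end{proof}

\section{Discreteness of spectrum: sufficiency}\label{S:suff}

It is convenient to add the capacity of $F$ to the mass outside $F$. Put
\[
\mu(\G_d)=d^{-n}\inf\bigl\{\capa(F)+\V(\bG_d\setminus F):\
F\text{ compact},\ \bG_d\setminus\Om\subset F\subset\bG_d\bigr\}.
\]
Each such $F$ is either negligible or has capacity greater than
$\ga\capa(\bG_d)$. So for every $\ga\in(0,1)$
\begin{equation}\label{E:min}
\mu(\G_d)\ge\min\bigl\{\ga d^{-2}\capa(\bG),\ d^{-n}M_\ga(\G_d)\bigr\}.
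\end{equation}

\begin{lemma}\label{L:lower}
Let $d,m>0$, let $S\subset\R^n$ be a Borel set, and let $u$ be a Lipschitz
function on $\R^n$. Suppose that each point of $S$ lies in a closed body $\bG_d$
such that $\mu(\G_d)\ge m$ and $u=0$ on $\bG_d\setminus\Om$. Then
\begin{equation}\label{E:lower}
m\int_S|u|^2dx\le C_n\,h(u).
\end{equation}
\end{lemma}

\begin{proof}
Passing to $|u|$, we may assume that $u\ge0$. Fix $y\in S$ with $t=u(y)>0$, and
a body $\bG_d(z)\ni y$ as in the hypothesis. The compact set
\[
F=\{x\in\bG_d(z):\ u(x)\le t/2\}
\]
contains $\bG_d\setminus\Om$. Take $\eta\in C_0^\infty(B_{2d}(z))$ with
$0\le\eta\le1$, $\eta=1$ on $B_d(z)$ and $|\nabla\eta|\le2/d$. The function
$2\eta\,(t-u)/t$ is admissible for $F$, while $t<2u$ on $\bG_d\setminus F$.
Therefore
\[
md^nt^2\le t^2\capa(F)+t^2\,\V(\bG_d\setminus F)
\le4\|\nabla(\eta\,(t-u))\|^2+4\int_{\bG_d}u^2\,\V(dx).
\]
Since $B_{2d}(z)\subset B_{3d}(y)$, it follows that
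\begin{align*}
md^nu(y)^2\le{}&8\int_{B_{3d}(y)}|\nabla u|^2dx+4\int_{B_{3d}(y)}u^2\,\V(dx)\\
&+\frac{32}{d^2}\int_{|\xi|<3d}|u(y+\xi)-u(y)|^2d\xi.
\end{align*}
This inequality no longer involves the chosen body, and it is trivial when
$u(y)=0$. Integrate its left side over $y\in S$ and its right side over
$y\in\R^n$. By Fubini's theorem and the elementary bound
$\|u(\cdot+\xi)-u\|\le|\xi|\,\|\nabla u\|$,
\[
md^n\int_Su^2dy\le\mes(B_{3d})
\Bigl((8+32\cdot9)\|\nabla u\|^2+4\int u^2\,\V(dx)\Bigr).
\]
Division by $d^n$ gives \eqref{E:lower}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:discr}, part (ii)]
Let $m>0$. By \eqref{E:gamma} there is $d\in(0,d_0)$ with
$\ga(d)d^{-2}\capa(\bG)\ge m$. By \eqref{E:cond} there is $R$ such that
$d^{-n}M_{\ga(d)}(\G_d)\ge m$ whenever $\bG_d$ meets $S=\Om\setminus B_R(0)$.
(In the setting of Remark \ref{R:weak}, use $d_k$, $\ga_k$, $R_k$ with $k$
large.) Now \eqref{E:min} and Lemma \ref{L:lower} give
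\[
\int_{\Om\setminus B_R(0)}|u|^2dx\le C_n/m,\qquad u\in\mathcal L.
\]
The set $\mathcal L$ is bounded in $H^1(\R^n)$, so by Rellich's compactness
theorem its restriction to $B_R(0)$ is precompact in $L^2(B_R(0))$. As $m$ is
arbitrary, $\mathcal L$ is totally bounded in $L^2(\Om)$.
\end{proof}

The proof of the main theorem is now complete.

\begin{remark}
Star-shapedness was used only in Lemma \ref{L:inner}. Thus Theorem
\ref{T:discr} holds for every open set $\G\ni0$ of diameter $1$, connected or
not, such that $\capa(\bG)$ is the supremum of the capacities of the compact
subsets of $\G$.
\end{remark}

\section{An example showing sharpness}\label{S:sharp}

We now prove Theorem \ref{T:sharp}. As in \cite[Sect.~5]{MS}, where the case
$n\ge3$ is written out, we remove from $\R^n$ an increasingly fine array of
balls with constant capacity per unit volume. Lemma \ref{L:lower} replaces the
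estimates of potentials used there, and it covers $n=2$ as well.

Fix $a\ge1$ and a large integer $N$. For $j\in\mathbb Z^n$ put
\[
U_j=j+[0,1]^n,\qquad N_j=N+|j|^2,\qquad\ell_j=\frac{\sqrt n}{\rho N_j}.
\]
Divide $U_j$ into closed cubes $Q$ of edge $1/N_j$. If $z_Q$ is the center of
$Q$, then $Q\subset\G_{\ell_j}(z_Q)$ and $\ell_j^n=(\sqrt n/\rho)^n\mes Q$. Let
$b_Q\subset Q$ be the closed ball centered at $z_Q$ whose capacity, as a subset
of $\bG_{\ell_j}(z_Q)$, is
\[
\capa(b_Q)=a\ell_j^n.
\]
These balls exist when $N$ is large. Indeed, the ball inscribed in $Q$ has
capacity $c(n,\rho)\ell_j^{n-2}$, and the capacity of a ball decreases
continuously to $0$ with its radius. The family $\{b_Q\}$ is locally finite, so
$\Om=\R^n\setminus\bigcup_Qb_Q$ is open. We take $\V=0$.

\begin{proposition}\label{P:example}
There is $C=C(n,\rho)$ such that, for each $d\le a^{-1/2}$ and all sufficiently
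distant bodies $\G_d$,
\[
C^{-1}ad^n\le\capa(\bG_d\setminus\Om)\le Cad^n.
\]
\end{proposition}

\begin{proof}
Let $\G_d=\G_d(z)$ be so distant that $\ell_j\le\rho d/4$ whenever $U_j$ meets
$\bG_d$. If a cube $Q$ of $U_j$ meets $\bG_d$, then
$Q\subset B_{2\ell_j}(z_Q)\subset B_{2d}(z)$. The maximum of admissible
functions for the corresponding balls $b_Q$ is therefore admissible for
$\bG_d\setminus\Om$. Summing over these cubes, we get the upper bound:
\[
\capa(\bG_d\setminus\Om)\le\sum\capa(b_Q)\le a(\sqrt n/\rho)^n\mes B_{2d}.
\]

For the lower bound, let $\phi$ be admissible for $\bG_d\setminus\Om$, with
$0\le\phi\le1$, and let $B=B_{\rho d/2}(z)$. Each point of $B\cap U_j$ lies in a
body $\bG_{\ell_j}(z_Q)\subset\G_d$. This body contains $b_Q$, so
$\mu(\G_{\ell_j}(z_Q))\ge a$. Lemma \ref{L:lower}, applied to $u=1-\phi$ with
$\ell_j$ in place of $d$, gives
\[
a\int_{B\cap U_j}(1-\phi)^2dx\le C_n\|\nabla\phi\|^2.
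\]
The ball $B$ meets at most $2^n$ cubes $U_j$. Also
$\int_B\phi^2dx\le C_nd^2\|\nabla\phi\|^2$, by Hardy's inequality if $n\ge3$
and by Friedrichs' inequality in $B_{2d}(z)$ if $n=2$. Hence
\[
\mes B\le2\int_B(1-\phi)^2dx+2\int_B\phi^2dx
\le C_n(a^{-1}+d^2)\|\nabla\phi\|^2.
\]
Since $d^2\le a^{-1}$, the lower bound follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:sharp}]
We have $\ga(d)\capa(\bG_d)=O(d^n)$. So if $a$ is large, the lower bound in
Proposition \ref{P:example} gives \eqref{E:sharp} for all small $d$. Now fix
$d\le a^{-1/2}$ with $Cad^n\le\frac12\capa(\bG_d)$. By the upper bound,
$\bG_d\setminus\Om\in\N_{1/2}(\G_d,\Om)$ for all distant bodies, and so
$M_{1/2}(\G_d)=0$ for them. By Theorem \ref{T:discr}(i), the spectrum is not
discrete.
\end{proof}

\section{Strict positivity of $H_\V$}\label{S:pos}

\begin{proof}[Proof of Theorem \ref{T:pos}, part (i)]
The inequality $h(u)\ge\lambda\|u\|^2$ extends to $\Lip_c(\Om)$ by
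mollification. Apply it to the function from Lemma \ref{L:test} and take the
infimum over $F$. This gives
\[
\lambda\le C\bigl(d^{-2}+d^{-n}M_\ga(\G_d)\bigr)
\]
for every body $\G_d$. So \eqref{E:pos} holds with $\varkappa=\lambda/(2C)$ for
all $d>d_0=\varkappa^{-1/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:pos}, part (ii)]
By \eqref{E:min}, Lemma \ref{L:lower} applies to every $u\in C_0^\infty(\Om)$
with $S=\Om$ and $m=\min\{\ga d^{-2}\capa(\bG),\varkappa\}$. It gives
$h(u)\ge C_n^{-1}m\|u\|^2$.
\end{proof}

\end{document}
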